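\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{assums}[theo]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lin}{span}
\def\mG{\mathsf{G}}
\def\mV{\mathsf{V}}
\def\mE{\mathsf{E}}
\def\mv{\mathsf{v}}
\def\me{\mathsf{e}}
\def\mw{\mathsf{w}}
\def\mg{\mathsf{g}}
\def\mx{\mathsf{x}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fu}{\mathfrak{u}}

\title[Hyperbolic Systems with Dynamic Transmission Conditions]{A Short Proof of Well-Posedness for Hyperbolic Systems on Networks with Dynamic Transmission Conditions}
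\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the generation theorem of Kramar Fijav\v{z}, Mugnolo, and Nicaise for linear hyperbolic systems on networks with stationary and dynamic transmission conditions. One integration by parts gives uniqueness for the resolvent equation, and a count of dimensions turns uniqueness into existence. Of the basis condition in the original theorem only the number of vectors is needed, and we show that this count is also necessary.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with first order systems
\begin{equation}\label{eq:system}
\dot u_\me(t,x)=M_\me(x)u_\me'(t,x)+N_\me(x)u_\me(t,x),\qquad t\ge0,\ x\in(0,\ell_\me),\ \me\in\mE,
\end{equation}
on the edges of a finite network. Kramar Fijav\v{z}, Mugnolo, and Nicaise treated stationary vertex conditions for~\eqref{eq:system} in~\cite{KMNstat}. In~\cite{KMN} they allowed some of the vertex values to obey differential equations of their own, so that the evolution is driven by an operator matrix $\mathbb A$ with a coupled domain. Their main result, \cite[Thm.~3.3]{KMN}, says that $\mathbb A$ generates a strongly continuous semigroup under two hypotheses: a sign condition on a quadratic form at each vertex, and a basis condition on a family of vectors built from the vertex data. Their proof passes to a bounded perturbation of $\mathbb A$, adapted to the range and cokernel of the coupling operator, and inverts it in coordinates.

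We work with $\mathbb A$ itself, at a large spectral parameter. The resolvent equation is then a linear ordinary differential equation with as many free constants as vertex conditions. By the energy estimate it has at most one solution, and therefore it has one. No auxiliary operator, perturbation theorem, choice of bases, adjoint, or compactness argument is involved.

The principle behind this is the classical alternative for linear boundary value problems, see~\cite{CodLev55}, and it is well known in the theory of port-Hamiltonian systems that dissipativity and the right number of boundary conditions imply generation~\cite{LZM05,JacZwa12,AugJac14,JacKai19}. The closest earlier argument is the verification of the range condition in~\cite[Thm.~7.2.4]{JacZwa12}, for stationary conditions and after a reduction to constant coefficients; we owe to it the idea of letting dissipativity invert a square boundary matrix. Dynamic conditions are treated in~\cite[Thm.~3.1]{AugJac14} by lifting the boundary data and reducing to the stationary theorem; see~\cite{Aug18} for networks. To reach~\cite[Thm.~3.3]{KMN} along that route one must in addition bring~\eqref{eq:system} and its vertex conditions into port-Hamiltonian form. Our observation is that all these reductions can be skipped, because the count applies to $\mathbb A$ as it stands.

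Section~\ref{sec:general} fixes the setting, which is that of~\cite{KMN}. In Section~\ref{sec:wellposed} we prove Theorem~\ref{thm:main}, which contains~\cite[Thm.~3.3]{KMN}. What follows that proof is not needed for it: we obtain a converse from the same argument, and in Section~\ref{sec:example} we apply the theorem to a Dirac equation that violates the basis condition.

\section{General setting}\label{sec:general}

We begin with the data on the edges.

\begin{assums}\label{assum-edges}
$\mG=(\mV,\mE)$ is a finite graph, and $\mathcal G$ is the network obtained by identifying each edge $\me$ with an interval $[0,\ell_\me]$, $0<\ell_\me<\infty$. On this interval we are given complex $k_\me\times k_\me$ matrix functions $M_\me,N_\me,Q_\me$ such that
\begin{enumerate}[(1)]
\item $M_\me$ is Lipschitz continuous and invertible at every point;
\item $N_\me$ is measurable and essentially bounded;
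\item $Q_\me$ is Lipschitz continuous, Hermitian, and uniformly positive definite, and $Q_\me M_\me$ is Hermitian.
\end{enumerate}
\end{assums}

Let $\mE_\mv$ list the edges at the vertex $\mv$, a loop being listed once for each of its ends. We put $\iota_{\mv\me}=-1$ if $\mv$ corresponds to the end $0$ of $\me$, and $\iota_{\mv\me}=1$ if it corresponds to $\ell_\me$. We write
\[
k:=\sum_{\me\in\mE}k_\me,\qquad k_\mv:=\sum_{\me\in\mE_\mv}k_\me,\qquad D_{\max}:=\bigoplus_{\me\in\mE}H^1(0,\ell_\me)^{k_\me},
\]
and, for $u\in D_{\max}$,
\[
\gamma_\mv(u):=(u_\me(\mv))_{\me\in\mE_\mv}\in\C^{k_\mv},\qquad
T_\mv:=\diag\big(\iota_{\mv\me}Q_\me(\mv)M_\me(\mv)\big)_{\me\in\mE_\mv}.
\]

\begin{assums}\label{assum-vertices}
At each vertex $\mv$ we are given
\begin{enumerate}[(1)]
\item subspaces $Y^{(d)}_\mv\subset Y_\mv\subset\C^{k_\mv}$;
\item linear maps $B_\mv\colon Y_\mv\to Y_\mv^{(d)}$ and $C_\mv\colon Y_\mv^{(d)}\to Y_\mv^{(d)}$;
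\item a Hermitian, positive definite map $Q_\mv\colon Y_\mv^{(d)}\to Y_\mv^{(d)}$.
\end{enumerate}
\end{assums}

Both sets of assumptions are in force throughout. Orthogonality in $\C^{k_\mv}$ refers to the Euclidean product $\xi\cdot\bar\eta$. Let $P^{(d)}_\mv$ and $P_\mv^\perp$ be the orthogonal projectors onto $Y_\mv^{(d)}$ and $Y_\mv^\perp$, and extend $B_\mv$ by zero on $Y_\mv^\perp$. The symbols $\gamma$, $Y$, $Y^{(d)}$, $B$, $C$, $P^{(d)}$, $P^\perp$ stand for the corresponding direct sums over $\mv\in\mV$.

The state space is the Hilbert space $\bL^2_d(\mathcal G):=\bigoplus_{\me\in\mE}L^2(0,\ell_\me)^{k_\me}\oplus Y^{(d)}$, whose inner product $(\cdot,\cdot)_d$ is determined by
\[
\|(u,\mx)\|_d^2:=\sum_{\me\in\mE}\int_0^{\ell_\me}Q_\me u_\me\cdot\bar u_\me\,dx+\sum_{\mv\in\mV}Q_\mv\mx_\mv\cdot\bar\mx_\mv .
\]
This norm is equivalent to the unweighted one. With $(\mathcal Au)_\me:=M_\me u_\me'+N_\me u_\me$ for $u\in D_{\max}$, the operator introduced in~\cite{KMN} is
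\begin{equation}\label{eq:A}
\begin{split}
\mathbb A(u,\mx)&:=\big(\mathcal Au,\ B\gamma(u)+C\mx\big),\\
D(\mathbb A)&:=\big\{(u,P^{(d)}\gamma(u)):u\in D_{\max},\ \gamma(u)\in Y\big\}.
\end{split}
\end{equation}

Our proof uses two textbook facts.

\begin{enumerate}
\item[(F1)] \emph{If $G\in L^\infty(0,\ell)^{n\times n}$, $f\in L^2(0,\ell)^n$, and $a\in\C^n$, then exactly one $u\in H^1(0,\ell)^n$ satisfies $u'=Gu+f$ and $u(0)=a$.}

This is Picard iteration. The problem reads $u-Vu=a+\int_0^{\,\cdot}f$, where $Vu:=\int_0^{\,\cdot}Gu$, and $\|V^j\|\le(\ell\|G\|_\infty)^j/j!$ on $C([0,\ell])^n$.

\item[(F2)] \emph{Let $A$ be a linear operator in a Hilbert space with $\Re(Az,z)\le\omega\|z\|^2$ for all $z\in D(A)$. If $\mu-A$ is surjective for some $\mu>\omega$, then $A$ generates a strongly continuous semigroup with $\|e^{tA}\|\le e^{\omega t}$.}

This is the Lumer--Phillips Theorem in the form of~\cite[Cor.~II.3.20]{EngNag00}. Density of $D(A)$ is automatic: if $w=(\mu-A)z$ is orthogonal to $D(A)$, then $0=\Re(w,z)\ge(\mu-\omega)\|z\|^2$, so $w=0$.
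\end{enumerate}

\section{Well-posedness by counting vertex conditions}\label{sec:wellposed}

Let us recall the two hypotheses of~\cite[Thm.~3.3]{KMN}. The first concerns the quadratic form associated with $T_\mv+Q_\mv B_\mv+B_\mv^\ast Q_\mv$, that is,
\[
b_\mv(\xi):=T_\mv\xi\cdot\bar\xi+2\Re\Big(Q_\mv B_\mv\xi\cdot\overline{P_\mv^{(d)}\xi}\Big),\qquad\xi\in Y_\mv .
\]
It requires that, for some $\lambda\ge0$,
\begin{equation}\label{eq:sign}
b_\mv(\xi)\le\lambda\,Q_\mv P_\mv^{(d)}\xi\cdot\overline{P_\mv^{(d)}\xi}\qquad\text{for all }\xi\in Y_\mv,\ \mv\in\mV .
\end{equation}
In the language of~\cite{KMN}, $Y_\mv$ lies in the nonpositive isotropic cone of $T_\mv+Q_\mv B_\mv+B_\mv^\ast Q_\mv-\lambda P_\mv^{(d)}Q_\mv P_\mv^{(d)}$.

The second is the \emph{basis condition}. At each vertex, take a basis of $Y_\mv^\perp$, the image under $B_\mv^\ast$ of a basis of $\Ran B_\mv$, and a basis of $\Ker B_\mv^\ast\subset Y_\mv^{(d)}$. Extended by zero to the remaining edges, all these vectors together have to form a basis of $\C^k$.\footnote{They are understood as an indexed family, as in the proof in~\cite{KMN}, where they give the rows of a $k\times k$ system. If repeated vectors were discarded, then $\frac{d}{dx}$ with domain $H^1_0(0,1)$, which is not a generator, would satisfy both hypotheses.}
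Since $Y_\mv^{(d)}=\Ran B_\mv\oplus\Ker B_\mv^\ast$, counting them gives
\begin{equation}\label{eq:count}
\dim Y^\perp+\dim Y^{(d)}=k .
\end{equation}
Thus the stationary and the dynamic conditions are $k$ in total. This is all we shall use.

Next we derive the energy estimate. As $Q_\me M_\me$ is Hermitian and Lipschitz continuous, every $u\in D_{\max}$ satisfies
\[
2\Re(Q_\me M_\me u_\me'\cdot\bar u_\me)=(Q_\me M_\me u_\me\cdot\bar u_\me)'-(Q_\me M_\me)'u_\me\cdot\bar u_\me\quad\text{a.e.}
\]
Integrating, we obtain for $\fu=(u,\mx)\in D(\mathbb A)$
\begin{equation}\label{eq:energy}
\begin{split}
2\Re(\mathbb A\fu,\fu)_d&=\Re\sum_{\me\in\mE}\int_0^{\ell_\me}\big(2Q_\me N_\me-(Q_\me M_\me)'\big)u_\me\cdot\bar u_\me\,dx\\
&\quad+2\Re\sum_{\mv\in\mV}Q_\mv C_\mv\mx_\mv\cdot\bar\mx_\mv+\sum_{\mv\in\mV}b_\mv(\gamma_\mv(u)).
\end{split}
\end{equation}
The first two sums have bounded coefficients, and under~\eqref{eq:sign} the third is at most $\lambda\|\fu\|_d^2$. Hence~\eqref{eq:sign} yields an $\omega\ge0$ with
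\begin{equation}\label{eq:diss}
\Re(\mathbb A\fu,\fu)_d\le\omega\|\fu\|_d^2\qquad\text{for all }\fu\in D(\mathbb A).
\end{equation}

\begin{theo}\label{thm:main}
Assume~\eqref{eq:sign}. If~\eqref{eq:count} holds, and in particular if the basis condition holds, then $\mathbb A$ is the generator of a strongly continuous semigroup on $\bL^2_d(\mathcal G)$, and $\|e^{t\mathbb A}\|\le e^{\omega t}$ for $t\ge0$.
\end{theo}

\begin{proof}
Fix $\mu>\omega$. By~\eqref{eq:diss} the operator $\mu-\mathbb A$ is injective, and by (F2) it suffices to show that it is surjective. We collect the vertex conditions in the linear map
\[
\Phi\colon D_{\max}\to Y^\perp\oplus Y^{(d)},\qquad
\Phi u:=\big(P^\perp\gamma(u),\ (\mu-C)P^{(d)}\gamma(u)-B\gamma(u)\big).
\]
Let $(f,\mg)\in\bL^2_d(\mathcal G)$ and $u\in D_{\max}$. By~\eqref{eq:A}, the pair $\fu=(u,P^{(d)}\gamma(u))$ lies in $D(\mathbb A)$ and solves $(\mu-\mathbb A)\fu=(f,\mg)$ if and only if
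\begin{equation}\label{eq:bvp}
(\mu-\mathcal A)u=f\qquad\text{and}\qquad\Phi u=(0,\mg).
\end{equation}
The first equation reads $u_\me'=M_\me^{-1}(\mu-N_\me)u_\me-M_\me^{-1}f_\me$ on each edge. By (F1) it has a solution $u_0\in D_{\max}$, and $\mathcal N:=\Ker(\mu-\mathcal A)$ has dimension $k$.

Since $\mu-\mathbb A$ is injective, the case $(f,\mg)=0$ of~\eqref{eq:bvp} shows that $\Phi$ is injective on $\mathcal N$. By~\eqref{eq:count}, $\Phi$ therefore maps $\mathcal N$ onto $Y^\perp\oplus Y^{(d)}$. Choose $h\in\mathcal N$ with $\Phi h=(0,\mg)-\Phi u_0$. Then $u=u_0+h$ solves~\eqref{eq:bvp}.
\end{proof}

Changing the signs of $M_\me,N_\me,B_\mv,C_\mv$ turns $\mathbb A$ into $-\mathbb A$ and $b_\mv$ into $-b_\mv$, and it does not affect~\eqref{eq:count}. Applying the theorem to both $\mathbb A$ and $-\mathbb A$, we get the following extension of~\cite[Cor.~3.4]{KMN}.

\begin{cor}\label{cor:group}
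If~\eqref{eq:count} holds and each $b_\mv$ vanishes on $Y_\mv$, then $\mathbb A$ is the generator of a strongly continuous group on $\bL^2_d(\mathcal G)$.
\end{cor}

\begin{rem}
(1) The basis condition expresses that the auxiliary operator in~\cite{KMN} is invertible, i.e., that $0$ lies in its resolvent set. Working at $\mu>\omega$ makes this hypothesis redundant beyond~\eqref{eq:count}. It also saves the passage from $0$ to the point $\mu$ required in (F2). On a finite network that passage can be justified by compactness of the inverse and the Fredholm alternative, but it does not follow from quasi-dissipativity alone: $1+\frac{d}{dx}$ with domain $H^1_0(0,\infty)$ is invertible and quasi-dissipative in $L^2(0,\infty)$ without being a generator.

(2) Nonlocal transmission conditions are covered as well. They correspond to merging all vertices into one, so that every edge becomes a loop.
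\end{rem}

The map $\Phi$ also shows that~\eqref{eq:count} cannot be weakened. Moreover, the count can be checked at each vertex separately, as for the maximal boundary spaces of Lax and Phillips~\cite{LaxPhi60}; see~\cite{ErcSon24} for related counts for stationary Friedrichs systems on an interval. We denote by $n_+(S)$ the number of positive eigenvalues of a Hermitian matrix $S$, counted with multiplicity.

\begin{prop}\label{prop:converse}
Under~\eqref{eq:sign}, the following are equivalent.
\begin{enumerate}[(a)]
\item $\mathbb A$ is the generator of a strongly continuous semigroup.
\item The count~\eqref{eq:count} holds.
\item $\dim Y_\mv^\perp+\dim Y_\mv^{(d)}=n_+(T_\mv)$ for every $\mv\in\mV$.
\end{enumerate}
\end{prop}

\begin{proof}
Theorem~\ref{thm:main} shows that (b) implies (a). Assume (a), take $\mu>\omega$ in the resolvent set of $\mathbb A$, and define $\Phi$ and $\mathcal N$ as above. As before, $\dim\mathcal N=k$ and $\Phi$ is injective on $\mathcal N$. Given $(\mw,\mg)\in Y^\perp\oplus Y^{(d)}$, let $u_1$ be the edgewise affine function with $\gamma(u_1)=\mw$, so that $\Phi u_1=(\mw,0)$. Let $u$ solve~\eqref{eq:bvp} with $f=-(\mu-\mathcal A)u_1$. Then $u+u_1\in\mathcal N$ and $\Phi(u+u_1)=(\mw,\mg)$. Thus $\Phi$ maps $\mathcal N$ bijectively onto $Y^\perp\oplus Y^{(d)}$, which gives (b).

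Put $m_\mv:=\dim Y_\mv^\perp+\dim Y_\mv^{(d)}$. The space $Y_\mv\cap\Ker P_\mv^{(d)}$ has codimension $m_\mv$ in $\C^{k_\mv}$, and $T_\mv\xi\cdot\bar\xi\le0$ on it by~\eqref{eq:sign}. It therefore meets the positive spectral subspace of $T_\mv$ only in $0$, whence $m_\mv\ge n_+(T_\mv)$. The matrix $Q_\me M_\me$ is continuous, Hermitian, and invertible, so its signature is constant along $\me$, and
\[
\sum_{\mv\in\mV}n_+(T_\mv)=\sum_{\me\in\mE}\Big(n_+\big((Q_\me M_\me)(\ell_\me)\big)+n_+\big(-(Q_\me M_\me)(0)\big)\Big)=k .
\]
Hence $\sum_\mv m_\mv=k$ if and only if $m_\mv=n_+(T_\mv)$ for all $\mv$, i.e., (b) and (c) are equivalent.
\end{proof}

\section{An example: the Dirac equation}\label{sec:example}

On a network without isolated vertices, consider~\eqref{eq:system} with $k_\me=2$ and
\[
M_\me=\begin{pmatrix}0&ic\\-ic&0\end{pmatrix},\qquad
N_\me=\frac{imc^2}{\hbar}\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
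Q_\me=\begin{pmatrix}1&0\\0&1\end{pmatrix},
\]
where $c,\hbar>0$ and $m\ge0$. Let $d_\mv:=|\mE_\mv|$. We order the entries of $\gamma_\mv(u)\in\C^{d_\mv}\oplus\C^{d_\mv}$ so that the first components of the $u_\me(\mv)$ precede the second ones, and write $\mathbf 1:=(1,\dots,1)$ and $s(\eta):=\sum_{\me\in\mE_\mv}\iota_{\mv\me}\eta_\me$. The dynamic conditions of~\cite[\S5.5]{KMN} are given by
\[
Y_\mv=\lin\{\mathbf 1\}\oplus\C^{d_\mv},\qquad
Y_\mv^{(d)}=\lin\{\mathbf 1\}\oplus\{0\},\qquad
B_\mv(a\mathbf 1,\eta)=-is(\eta)(\mathbf 1,0),
\]
with $C_\mv$ skew-Hermitian on $Y_\mv^{(d)}$.

The basis condition fails. Indeed, $\Ker B_\mv^\ast=\{0\}$, and $(\mathbf 1,0)\in Y_\mv\cap\Ker B_\mv$ is orthogonal to both $Y_\mv^\perp$ and $\Ran B_\mv^\ast$. All the vectors in question are thus orthogonal to the element of $\C^k$ that equals $(1,0)$ on every edge. The example is handled in~\cite{KMN} by a second method, which requires determining $\mathbb A^\ast$.

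Corollary~\ref{cor:group} applies directly. We have $\dim Y_\mv^\perp+\dim Y_\mv^{(d)}=(d_\mv-1)+1=d_\mv$, and these numbers add up to $2|\mE|=k$. With the weights $Q_\mv:=c/d_\mv$ we find
\[
b_\mv(a\mathbf 1,\eta)=2\Re\big(ic\,s(\eta)\bar a\big)+2\Re\big(-ic\,s(\eta)\bar a\big)=0 .
\]
So $\mathbb A$ generates a group. This group is unitary, because the right-hand side of~\eqref{eq:energy} vanishes.

\end{document}
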